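# Percentile queries in Markov decision processes: undecidability for discounted sums and exact complexity for the other payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randour, Raskin and Sankur gave algorithms and lower bounds for percentile queries in multi-dimensional Markov decision processes (MDPs). They left open whether the discounted-sum problem is decidable, and their complexity bounds did not match. We prove that the discounted-sum problem is undecidable with two constraints, for every rational discount factor that is not the reciprocal of an integer. With a strict probability threshold, one constraint suffices. We also prove completeness results for the other payoffs, namely NP-, PSPACE- or EXPTIME-completeness, wherever only exponential-time algorithms were known.

## 1. The problem and the results

An MDP has finitely many states and actions, rational transition probabilities, and an initial state. Each action belongs to one state and has an integer weight vector $w$. Numbers are written in binary. Strategies may use history and randomization, so a mixture of strategies is again a strategy.

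Along a run with actions $u_1u_2\cdots$, we consider the following payoffs in dimension $l$:

- the sup, inf, limsup and liminf of the sequence $w_l(u_j)$;
- the upper and lower limits $\overline{\mathrm{MP}}$ and $\underline{\mathrm{MP}}$ of its averages;
- the truncated sum $\mathrm{TS}$, which is the sum until a target set is reached, and $\infty$ if it is never reached;
- the discounted sum $\mathrm{DS}_l=\sum_{j\ge1}\lambda^j w_l(u_j)$, for a rational $\lambda\in(0,1)$.

The **percentile problem** [RRS] for a payoff $f$ asks whether some strategy $\sigma$ satisfies
$$\bigwedge_{i=1}^q \Pr^\sigma[f_{l_i}\ge v_i]\ge\alpha_i .$$
For truncated sums, the inner inequality is $\le v_i$. In *multiple reachability*, the $i$-th event is a visit to a set $T_i$.

The *$\varepsilon$-gap problem* requires the answer yes if the query with thresholds $v_i+2\varepsilon$ is satisfiable. It requires the answer no if the query with thresholds $v_i-2\varepsilon$ is unsatisfiable.

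**Theorem 1.** Fix a rational $\lambda\in(0,1)$ such that $1/\lambda$ is not an integer. Given an MDP, it is undecidable whether some strategy satisfies

1. $\Pr^\sigma[\mathrm{DS}_1\ge0]\ge\frac12$ and $\Pr^\sigma[\mathrm{DS}_2\ge0]\ge\frac12$.

It is also undecidable whether some strategy satisfies

2. $\Pr^\sigma[\mathrm{DS}_1\ge0]>\frac12$.

The condition on $\lambda$ is sharp. If $1/\lambda$ is an integer, the events are effectively $\omega$-regular [BCV], and both problems are decidable by [EKVY].

**Theorem 2.** The percentile problem has the complexity shown in the last column.

| Payoff | Previously known [RRS] | This paper |
|---|---|---|
| TS, integer weights | undecidable in dimension 4 | undecidable in dimension 2, with $q=2$ and one target |
| TS, nonnegative weights | PSPACE-hard [HK], in EXPTIME | EXPTIME-complete, even for $q=1$ |
| DS, $\varepsilon$-gap ($\lambda$ in the input) | PSPACE-hard, in EXPTIME | EXPTIME-complete, even for $q=1$ |
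| multiple reachability, sup | PSPACE-hard, in EXPTIME [EKVY] | PSPACE-complete |
| inf | in EXPTIME | PSPACE-complete |
| liminf, $\underline{\mathrm{MP}}$ | in EXPTIME | NP-complete |

The two remaining payoffs, limsup and $\overline{\mathrm{MP}}$, are in P [RRS]. The summary table of [RRS] groups inf and liminf with sup, but that paper proves PSPACE-hardness only for sup and leaves those two cases open.

**Other previous work.**

- The exact discounted problem was known to be at least as hard as the open target discounted-sum problem [RRS, BHO]. It is still listed as open in [BGRRV], which solves the exact-target problem for Markov chains.
- Haase and Kiefer [HK] proved EXPTIME-hardness for non-monotone conditions such as "the cost equals $T$", but only PSPACE-hardness for "the cost is at most $T$". Balaji et al. [BKNPS] proved EXPTIME-hardness for the different problem of finding an optimal first action over a finite horizon.
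- For $\underline{\mathrm{MP}}$, [CKK] also gave an exponential algorithm, and proved NP-hardness when a joint-probability constraint is added.
- A gap between PSPACE and EXPTIME persists in recent work on related reachability queries [G+].

When all value thresholds are zero we allow rational weights, since they can be scaled to integers.

## 2. Discounted sums: proof of Theorem 1

After rescaling, a partial discounted sum evolves as $x\mapsto x/\lambda+d$, where $d$ is the next weight. When $1/\lambda$ is not an integer, any finite word can be written into this number and later read back. The controller can therefore be made to commit to a word before it sees the random choices that test the word.

Inserting $k-1$ forced zero-weight steps before each action lets discount $\lambda$ simulate discount $\lambda^k$. So we may assume
$$\beta:=1/\lambda=a/b\ge3,\qquad \gcd(a,b)=1,\qquad b\ge2 .$$
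Put $D=\{-2a,\dots,2a\}$ and $\eta=1/(ab+1)$. We call the elements of $D$ *digits*.

Starting from $\pm\eta$, updates $x\mapsto\beta x+d$ with $d\in D$ never produce an integer. Indeed, after $t$ updates the value lies in $\pm\beta^t\eta+\mathbb Z[1/b]$, and $ab+1$ is coprime to $ab$. Hence comparisons with integers never give ties.

### 2.1 Register processes

Let $r\in\{1,2\}$. The *observation* $o(x)$ of a vector $x$ of $r$ registers records how each coordinate compares with $-a$, $0$ and $a$. A register is *in range* if its absolute value is less than $a$.

A *register process* consists of a finite control set $C$, an initial control state, a finite set of moves, rational rewards $R(c,o)\in[-1,1]$, and rational distributions $\Delta(c,o,u)$ on $C\times D^r$. Every register starts at $\eta$. Round $t\ge0$, from configuration $(c,x)$, proceeds as follows.

1. The reward $R_t=R(c,o(x))$ is collected.
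2. If some register is out of range, the process stops.
3. Otherwise the controller picks a move $u$, a pair $(c',d)$ is drawn from $\Delta(c,o(x),u)$, and the next configuration is $(c',\beta x+d)$.

The controller sees the entire history. The value of a strategy $\tau$ is
$$\mathrm{val}(\tau)=\mathbb E^\tau\sum_t\gamma^tR_t,\qquad \gamma=\frac1{2|D|^r}.$$

**Lemma 3.** From a register process one can compute an $r$-dimensional MDP and a constant $\kappa>0$ with the following properties, where $p_i(\sigma)=\Pr^\sigma[\mathrm{DS}_i\ge0]$.

- For every $\tau$ there is a $\sigma$ with $p_i(\sigma)=\frac12+\kappa\,\mathrm{val}(\tau)$ for all $i$.
- For every $\sigma$ there is a $\tau$ with $\frac1r\sum_ip_i(\sigma)\le\frac12+\kappa\,\mathrm{val}(\tau)$.

An MDP cannot inspect its accumulated weight, so we ask the controller to report it and penalize false reports. Symmetry fixes the baseline probability at exactly $\frac12$. Comparison with an exactly known baseline also underlies the hardness proofs of [PB].

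*Proof.* Let $H=a^2+2a$ and $\zeta=1/100$. The MDP generates independent random vectors: $\xi_0$ uniform in $\{\pm\eta\}^r$, and $\xi_1,\xi_2,\dots$ uniform in $D^r$. Define
$$X_0=\xi_0,\qquad X_{t+1}=\beta X_t+\xi_{t+1}.$$
The law of $X_t$ is symmetric and does not depend on the strategy.

*Construction.* In round $t$ the MDP state is $(c_t,\xi_t)$, with $c_t\in C\cup\{\bot\}$. An initial zero-weight action draws $\xi_0$. It sets $c_0$ to the initial control state if $\xi_0=(\eta,\dots,\eta)$, and to $\bot$ otherwise.

In round $t$ the controller chooses a *report* $o_t$, which may be any observation, and a move $u_t$. This action has weight $\xi_t$. Write $R_t=R(c_t,o_t)$, with $R(\bot,\cdot)=0$.

With probability $\frac12$ the run continues and $\xi_{t+1}$ is drawn. If $c_t\ne\bot$ and the report says that all registers are in range, we independently draw $(c',d)$ from $\Delta(c_t,o_t,u_t)$, and set $c_{t+1}=c'$ if $d=\xi_{t+1}$. In all other cases $c_{t+1}=\bot$.

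With probability $\frac12$ the run stops. An offset vector $e$ is drawn, and an action of weight $\beta e$ leads to a zero-weight sink. The discounted sum is then $\lambda^{t+2}(X_t+e)$. Each coordinate $e_i$ is drawn independently as follows.

- For each $\theta\in\{-a,0,a\}$, with probability $\frac16$ we *test* $\theta$. If the report says $X_{t,i}>\theta$, then $e_i=-\theta$. Otherwise $e_i=\pm H$, by a fair coin.
- With probability $\frac18+\zeta R_t$, we set $e_i=H$.
- With probability $\frac38-\zeta R_t$, we set $e_i=-H$.

*Success probabilities.* Write $x=X_{t,i}$, and use brackets for indicators. A test of $\theta$ with a true comparison gives $x+e_i\ge0$ with probability $\frac12[x>\theta]+\frac12[x>-H]$. A false comparison gives $\frac12$ less if $|x|<H$, and the same probability if $|x|>H$. Therefore
$$\Pr[x+e_i\ge0]=G(x)+\zeta R_t[|x|<H]-L_{t,i},$$
where
$$G(x)=\tfrac1{12}\sum_{\theta}[x>\theta]+\tfrac38[x>-H]+\tfrac38[x>H].$$
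The loss $L_{t,i}$ is nonnegative. It is zero for a true report. It is at least $\frac1{12}$ if $|x|<H$ and the report is false in coordinate $i$.

Since $G(x)+G(-x)=1$ for non-integer $x$, symmetry gives $\mathbb E\,G(X_{t,i})=\frac12$. Hence
$$p_i(\sigma)=\tfrac12+\sum_{t\ge0}2^{-t-1}\,\mathbb E\big[\zeta R_t[|X_{t,i}|<H]-L_{t,i}\big],\tag{1}$$
where the expectations refer to the play in which the run always continues.

*Truthful strategies.* Suppose $c_t\ne\bot$ and all earlier reports were true. Then $t=0$ or $X_{t-1}$ was in range, so
$$|X_{t,i}|\le\beta a+2a<H\quad\text{for all }i.\tag{2}$$
Up to reaching $\bot$, truthful strategies correspond exactly to strategies of the register process. Each history of that process up to round $t$ is reproduced with its probability multiplied by $2^{-r}|D|^{-rt}$. By (1) and (2), a truthful strategy therefore has $p_i=\frac12+\kappa\,\mathrm{val}(\tau)$, with $\kappa=\zeta2^{-r-1}$.

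*False reports do not help.* After $\bot$, making the reports true only removes losses. Now consider a first false report, made in a round $t$ with $c_t\ne\bot$. By (2), and since $r\le2$, the rounds from $t$ onward contribute at most $2^{-t-1}(2\zeta-\frac1{24})$ to the average of (1) over $i$. Any truthful continuation contributes at least $-2^{-t-1}\cdot2\zeta$, which is larger. So every strategy can be made truthful without decreasing that average. ∎

### 2.2 Writing and reading words

To *read* a register with value $x$ means to output the symbol $\operatorname{sgn}x\in\{+,-\}$ and apply the digit $-2\operatorname{sgn}x$. The finite control of a register process can enforce this rule.

When the controller chooses the digits, it can keep a register in $[-1,1]$ forever, by subtracting the integer nearest to $\beta x$.

**Lemma 4.** Let $s_0\cdots s_{m-1}\in\{+,-\}^m$, let $|x|\le1$, and let $n>am$. There are $n$ digits that lead from $x$, through values of absolute value at most $a$, to a value from which $m$ reading steps output $s_0\cdots s_{m-1}$ and stay in $[-1,1]$.

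*Proof.* Since $\beta\ge3$, the maps $g_\pm(y)=(y\pm2)/\beta$ send $[-1,1]$ into $(0,1]$ and $[-1,0)$ respectively. Reading $g_\pm(y)$ outputs $\pm$ and produces $y$. So it suffices to reach the interval
$$J=g_{s_0}\circ\cdots\circ g_{s_{m-1}}([-1,1]).$$
Its length is $2\beta^{-m}\ge b^{1-n}$, because $\beta\le b^a$.

Let $\Lambda_j=\beta^jx+b^{1-j}\mathbb Z$, and choose $x_n\in J\cap\Lambda_n$. We compute the digits backwards, as in rational-base numeration [AFS].

Suppose $j\ge2$ and $x_j=\beta^jx+kb^{1-j}$, with $|x_j|\le a$. Since $\gcd(a,b)=1$, some $d_j\in\{0,\dots,a-1\}$ makes $k-d_jb^{j-1}$ divisible by $a$. Then
$$x_{j-1}:=\frac{x_j-d_j}{\beta}=\beta^{j-1}x+\frac{k-d_jb^{j-1}}a\,b^{2-j}\in\Lambda_{j-1},$$
and $|x_{j-1}|\le2a/3$. Finally, $d_1=x_1-\beta x$ is an integer of absolute value at most $a+\beta\le2a$. ∎

Below, to *finish with reward $\rho$* means to enter a control state that pays $\rho$ in the next round, after which all rewards are zero. Rewards that are not mentioned are zero.

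### 2.3 One strict constraint

Let $P(y)$ be the acceptance probability of a word $y$ in a rational probabilistic finite automaton. It is undecidable whether $P(y)>\frac12$ for some $y$ [Paz, GO]. Encode the letters and an end marker by sign words of one fixed length.

We build a process with one register. At first the controller chooses digits, and decides when reading begins. From then on the register is read, and the finite control runs the automaton on the decoded letters. At the end marker it finishes with reward $1$ if the automaton accepts, and $-1$ otherwise. At an invalid code it finishes with reward $0$.

Condition on the history up to the start of reading. The future of the register is then determined. So either no nonzero reward is paid, or the expected discounted reward is $\gamma^t(2P(y)-1)$ for a determined time $t$ and word $y$.

By Lemma 4, the controller can arrange any $y$. Thus some strategy has positive value if and only if $P(y)>\frac12$ for some $y$. Lemma 3 now gives part 2 of Theorem 1. ∎

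### 2.4 Two non-strict constraints

We reduce from non-halting of a deterministic two-counter machine started with zero counters [Min]. In each step, the current instruction and the two zero tests determine the next instruction and increments in $\{-1,0,1\}$. A zero counter is never decremented. We assume that the initial instruction is not *halt*.

Chance will write a claimed computation into register 1. If it claims that the machine halts, the controller must use register 2 to point to an error.

**Transcripts.** Fix $N_0$ such that
$$N_0+m(m-1)/2>a(3m+4)\quad\text{for all }m\ge1.\tag{3}$$
A transcript consists of $N_0$ ignored symbols followed by *blocks* $+^{n_1}-,\ +^{n_2}-,\dots$. Blocks $2t+1$ and $2t+2$ claim that the counters after $t$ steps are $n_{2t+1}-1$ and $n_{2t+2}-1$.

A finite-state *parser* scans the transcript. It *rejects* on finding some $n_j=0$, or $n_1\ne1$, or $n_2\ne1$. At the end of block $2t+2$, it uses the claimed zero tests to compute the increments $\delta_{2t+1},\delta_{2t+2}$ and the next instruction. If that instruction is *halt*, it *announces halting*.

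Call $j$ an *error* if $n_{j+2}\ne n_j+\delta_j$. If halting is announced and the blocks read contain no error, then the machine halts.

**The process.** In phase 1, register 1 receives uniformly random digits, and after each round a fair coin decides whether the phase ends. In phase 2, register 1 is read and its output is fed to the parser.

Rejection finishes with reward $0$. An announcement of halting finishes with reward $-1$. The controller chooses the digits of register 2, except during a challenge as defined next. If register 2 is out of range before the process has finished, the reward in that round is $-1$.

**Challenges.** In the first round of any block $j$, the controller may start a challenge, at most once. From then on, register 2 is also read. Its first minus sign is called the *ring*. The last round of the challenge is the ring, if the ring coincides with a plus of block $j+2$. Otherwise the last round is the minus that closes block $j+2$.

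The parser keeps running. If it rejects or announces halting strictly before the last round, the rules above apply.

In the last round, the process finishes with reward $-1$ unless the ring has coincided with a plus of block $j$ or block $j+2$. If it has, define:

- $N$, the number of pluses of block $j$ strictly before the ring;
- $N'$, the number of pluses of block $j+2$ strictly before the last round;
- $k$, the number of rounds in the challenge.

The process then finishes with a random reward of expectation
$$-4^{-k}(N+\delta_j-N')^2.\tag{4}$$

To see that a finite control can produce this reward, note that it can generate numbers $z_1,\dots,z_k\in\{-1,0,1\}$ with sum $N+\delta_j-N'$. It uses $+1$ and $-1$ for the counted pluses, $\delta_j$ in the last round, and $0$ elsewhere.

The control keeps two independent tokens, both initially empty. In round $s$, an empty token takes the value $z_s$ with probability $\frac12$. A token that already has a value has it replaced by $0$ with probability $\frac12$. Counting an empty token as $0$, the final value of each token has mean
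$$\sum_{s=1}^k2^{-s}z_s\,2^{-(k-s)}=2^{-k}(N+\delta_j-N').$$
The reward is minus the product of the two final values, which gives (4).

If the ring is in block $j$, then $N<n_j$ and $N'=n_{j+2}$. If it is in block $j+2$, then $N=n_j$ and $N'<n_{j+2}$. So (4) can vanish only if $j$ is an error.

Once a challenge starts, everything except the tokens is deterministic. Hence every challenge has conditional expected discounted reward at most $0$. Without a challenge, every reward is at most $0$.

**If the machine halts, every strategy has negative value.** By Lemma 4, with positive probability the random choices of phase 1 are ones that write the true transcript, up to the announcement of halting. These choices do not depend on the controller.

On that event, register 1 stays in range up to the announcement, and the parser does not reject. Any completed challenge concerns an index that is not an error. So the outcome is either a reward $-1$ or a challenge with strictly negative expectation.

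**If the machine does not halt, some strategy has value zero.** During phase 1, the controller keeps register 2 in $[-1,1]$. At the start of phase 2 it knows the whole future of register 1. If halting would never be announced, it keeps register 2 in $[-1,1]$ and receives $0$.

Otherwise, let $j$ be the least error among the blocks read up to the announcement. Blocks $1,\dots,j+1$ describe the true computation. The controller challenges block $j$ and places the ring as follows:

- if $n_{j+2}<n_j+\delta_j$, at plus number $n_{j+2}-\delta_j+1$ of block $j$;
- if $n_{j+2}>n_j+\delta_j$, at plus number $n_j+\delta_j+1$ of block $j+2$.

These positions exist, and (4) vanishes in both cases. With $m=\max(n_j,n_{j+1})$, the challenge lasts at most $3m+4$ rounds.

It remains to check that there is time to prepare register 2. True counter values start at zero and change by at most one per step. So blocks with $1,2,\dots,m-1$ pluses all occur before block $j$. By (3), more than $a(3m+4)$ rounds of phase 2 precede block $j$. By Lemma 4, the controller can use these rounds to write any word of length $3m+4$, and in particular one with its first minus at the required position.

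Thus a strategy of nonnegative value exists if and only if the machine does not halt. Lemma 3 gives part 1 of Theorem 1. ∎

## 3. Truncated sums with integer weights

The same reporting idea shows that the query
$$\Pr^\sigma[\mathrm{TS}_1\le0]\ge\tfrac78\ \wedge\ \Pr^\sigma[\mathrm{TS}_2\le0]\ge\tfrac78$$
is undecidable with a single target.

Let the accumulated weight $X_t$ be a random walk, with $X_0$ uniform in $\{\pm\frac12\}^2$ and steps uniform in $\{-1,0,1\}^2$. We interpret $X_{t,i}+\frac12$ as counter $i$ of a two-counter machine, so the zero test is $X_{t,i}<0$. The MDP stores an instruction or $\bot$. It starts with the initial instruction if $X_0=(-\frac12,-\frac12)$, and with $\bot$ otherwise.

In each round the controller reports both signs. With probability $\frac12$ the walk takes a step. The instruction advances according to the report if that step equals the prescribed increments. In all other cases it becomes $\bot$.

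With the remaining probability $\frac12$, the walk stops. If the stored instruction is *halt*, the run enters a non-target sink. Otherwise an index $i\in\{1,2\}$ is drawn uniformly.

- If the report says $X_{t,i}<0$, the controller may lower the other coordinate at will, using a loop, and then enter the target.
- If the report says $X_{t,i}>0$, then with probability $\frac34$ the controller may lower both coordinates at will and enter the target. With probability $\frac14$ the run enters the sink.

With a true report on $i$, the best expected number of satisfied events is $\frac32+\frac12[X_{t,i}<0]$. With a false report it is smaller by $\frac12$. By symmetry of the walk, the two probabilities in the query therefore sum to at most $\frac74$. Equality requires that, almost surely, all reports are true and *halt* is never stored. This is impossible if the machine halts.

If the machine does not halt, true reports and sufficient lowering give probability $\frac12+\frac12\cdot\frac34=\frac78$ for each event. ∎

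## 4. EXPTIME-completeness with one constraint

Both upper bounds are proved in [RRS]. For the lower bounds we need a simulation of exponential time whose probability gap is only singly exponentially small. We obtain it from interactive proofs.

### 4.1 Bit programs

A *bit program* is a finite graph acting on memory bits $0,\dots,n-1$, all initially zero. Its nodes are controller choices, fair coins, *accept*, *reject*, and memory nodes. A memory node reads a specified bit. Depending on the value read, it overwrites that bit and selects a successor. Every cycle must contain a memory node.

The next lemma is a scaled-up form of the public-coin log-space protocols for P of Goldwasser, Kalai and Rothblum [GKR]. We include their argument in the form we need.

**Lemma 5.** Let $L\in\mathrm{EXPTIME}$. From an input $x$ one can compute in polynomial time a bit program and a number $N$, in binary, such that every execution ends within $N$ steps. If $x\in L$, some strategy makes the program accept surely. If $x\notin L$, every strategy makes it accept with probability at most $\frac12$.

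*Proof.* It suffices to give a public-coin verifier that uses polynomial space and exponential time. Its tape becomes the memory, its state and head position become the node, and the prover's bits become controller choices.

View the computation on $x$ as a cellular automaton on a cycle of $2^m$ cells, run for $2^m$ steps, with $m$ polynomial in $|x|$. Acceptance means that cell $0$ finally holds a given symbol. Embed the alphabet in a finite field $\mathbb F$ of characteristic 2, and interpolate the local rule by a polynomial $\varphi$ of constant degree.

Let $f_t:\mathbb F^m\to\mathbb F$ be the multilinear extension of row $t$. Let $E$ and $S$ be the multilinear extensions of equality and of the cyclic successor relation. Then
$$f_{t+1}(z)=\sum_{i,j,k\in\{0,1\}^m}E(z,j)\,S(i,j)\,S(j,k)\,\varphi\big(f_t(i),f_t(j),f_t(k)\big).$$
The verifier can evaluate $E$, $S$ and $f_0$ in polynomial space, by summing over the Boolean cube.

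The verifier maintains one claimed value of $f_{t+1}$, starting with the claim of acceptance. The sum-check protocol [LFKN] reduces this to a claim about the summand at a random point $(i,j,k)\in\mathbb F^{3m}$. The prover then sends a polynomial of degree at most $2m$, claimed to be the restriction of $f_t$ to a quadratic curve through $i,j,k$. The verifier checks it against the claimed summand, and continues with its value at a random point of the curve. At row $0$, it checks the claim directly.

An honest prover always passes. The summand has constant degree in each variable, so in each row a false claim turns into a true one with probability $O(m)/|\mathbb F|$. Taking $|\mathbb F|\ge Cm2^m$, for a large enough constant $C$, bounds the total error by $\frac12$. Space is reused from row to row. ∎

### 4.2 Storing the memory in a budget

Let $T=2^n(N+1)$, let $\ell$ be its bit length, and let $z$ denote $T$ minus the cost paid so far. We build an MDP that follows the bit program and stores the memory in the low $n$ bits of $z$. The auditing of bits is in the style of countdown games [JSL].

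At a memory node for bit $j$, the controller claims a value $h\in\{0,1\}$ for that bit.

- With probability $1/(2N)$ there is an *audit*. The controller pays $h2^j$. Then, for each $i<\ell$ with $i\ne j$, it may pay $2^i$. The play then ends.
- Otherwise it pays $2^n+(h-h')2^j>0$, where $h'$ is the value to be written. The program continues as if $h$ had been read.

At *accept*, the controller may pay each $2^i$ with $i<\ell$, and the play ends. At *reject*, the play ends at once. Ending means paying $T+1$ and entering the target. All other actions cost zero.

Suppose all claims so far are true. After $t$ memory nodes, $z$ equals $2^n(N+1-t)$ plus the number whose binary digits are the memory. In particular, $0<z\le T$. An audit can then bring $z$ to exactly zero if and only if the audited claim is true.

Let $Z$ be the largest partial sum of costs that is at most $T$. If $x\in L$, the controller achieves $Z=T$ surely. If $x\notin L$, then for every strategy
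$$\Pr[Z\le T-1]\ge\frac1{8N}.\tag{5}$$

To prove (5), draw the audit coins in advance, and consider the play that would occur without audits. By Lemma 5, with probability at least $\frac12$ this play reaches, within $N$ program steps, either a first false claim or a rejection with all claims true. Given such a play, the probability that no earlier audit occurs is at least $\frac12$. A false claim is then audited with probability $1/(2N)$. In both cases $z$ never equals zero. This proves (5).

### 4.3 Rewarding expenditure

We now use a device of Haase and Kiefer [HK]. Put $M=16NT^2$. After every action of cost $k\le T$, let the run jump to the target with probability $k/M$.

Fix a play of the MDP without jumps, and let $k_1,k_2,\dots$ be the costs in its longest prefix within budget. They sum to $Z$. With the jumps, the conditional probability of $\mathrm{TS}\le T$ is
$$1-\prod_i\Big(1-\frac{k_i}M\Big)\in\Big[\frac ZM-\frac{Z^2}{M^2},\ \frac ZM\Big].$$
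Set
$$\alpha=\frac TM-\frac{T^2}{M^2}=\frac TM-\frac1{16NM}.$$
If $x\in L$, some strategy achieves probability at least $\alpha$. If $x\notin L$, then (5) bounds every strategy by $T/M-1/(8NM)<\alpha$. The MDP and all numbers have polynomial size. So the single constraint $\Pr^\sigma[\mathrm{TS}\le T]\ge\alpha$ is EXPTIME-hard.

For the discounted gap problem, negate the costs and give the target a zero-weight loop. Every other cycle has positive cost. So, if there are $s$ states, any run violating $\mathrm{TS}\le T$ pays at least $T+1$ within $K=s(T+1)$ steps. Take
$$\lambda=1-\frac1{10K(T+1)}.$$
Such a run has $\mathrm{DS}\le-\lambda^K(T+1)\le-T-\frac9{10}$. A run with $\mathrm{TS}\le T$ has $\mathrm{DS}\ge-T$.

With $v=-T-\frac12$ and $\varepsilon=\frac16$, both events $\mathrm{DS}\ge v\pm2\varepsilon$ therefore equal the event $\mathrm{TS}\le T$. Hence the gap problem with one constraint is EXPTIME-hard. ∎

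## 5. Reachability, sup and inf are in PSPACE

Let the MDP have states $S$ and actions $A$, and let $A_1,\dots,A_q\subseteq A$. Let $p_i(\sigma)$ be the probability that an action of $A_i$ is ever played. Reachability and sup events have this form, and inf events are complements of such events. So it suffices to prove the following.

**Proposition 6.** Whether some vector $p(\sigma)$ lies in a given rational box can be decided in polynomial space.

The relevant numbers may have exponentially many bits, so we cannot store them. The key fact is that the set of achievable vectors has only singly exponentially many vertices.

*Proof.* **A recursion.** Form the product MDP with states $(s,I)$, where $I\subseteq[q]$ records which sets $A_i$ have been used. Call the states with a fixed $I$ a *layer*. A layer has at most $|S||A|$ *exits*, that is, successor states $e=(s',I')$ with $I'\supsetneq I$.

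Suppose a pure memoryless policy $\pi$ is used in the layer, starting from $(s,I)$. Let $\mu_\pi(e)$ be the probability of leaving through $e$, and $\mu_\pi(\infty)$ the probability of never leaving. These numbers are computable in polynomial time from $(s,I,\pi)$. By downward induction on $|I|$, define polytopes
$$P(s,I)=\operatorname{conv}\bigcup_\pi\Big(\mu_\pi(\infty)\mathbf 1_I+\sum_e\mu_\pi(e)P(e)\Big).\tag{6}$$

We claim that $P(s,I)$ is the set of vectors $\mathbb E[\mathbf 1_{I_\infty}]$ achievable from $(s,I)$, where $I_\infty$ is the eventual value of $I$. Every point of $P(s,I)$ is achievable, by induction and mixing.

Conversely, let $y\in\mathbb R^q$. Then $y\cdot\mathbb E[\mathbf 1_{I_\infty}]$ is the expected mean payoff in the product for the reward $y\cdot\mathbf 1_I$. It is maximized by a pure memoryless strategy of the product [Put], and the vector of such a strategy lies in $P(s,I)$ by induction. So no hyperplane separates an achievable vector from $P(s,I)$. This proves the claim.

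**Counting vertices.** There are at most $F=|S|\,2^q|A|^{|S|}$ triples $(s,I,\pi)$. By (6), the support functions $h_{s,I}(y)=\max_{p\in P(s,I)}y\cdot p$ satisfy
$$h_{s,I}(y)=\max_\pi\Big(\mu_\pi(\infty)\,y\cdot\mathbf 1_I+\sum_e\mu_\pi(e)h_e(y)\Big).\tag{7}$$

Consider an open convex cone on which all $h_{s,I}$ with $|I|>k$ are linear. On this cone, all the expressions maximized in (7) with $|I|=k$ are linear, and there are at most $F$ of them. Comparing them in pairs gives at most $F^2$ hyperplanes. These cut the cone into at most $(F^2+1)^q$ open cones, on each of which all $h_{s,I}$ with $|I|\ge k$ are linear.

Start with $\mathbb R^q$ and apply this step for $k=q,\dots,0$. We obtain at most
$$V=(F^2+1)^{q(q+1)}$$
open cones, with dense union, on each of which every $h_{s,I}$ is linear. A vertex of $P(s,I)$ is the gradient of $h_{s,I}$ on a nonempty open set, and hence on one of these cones. So every $P(s,I)$ has at most $V=2^{\mathrm{poly}}$ vertices.

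Let $Q$ be the product of the denominators of all the numbers $\mu_\pi(\cdot)$. It has $2^{\mathrm{poly}}$ bits. By (6), the vertices of $P(s,I)$ lie in $Q^{-(q+1-|I|)}\mathbb Z^q\cap[0,1]^q$. So all vertex lists together have length $2^{\mathrm{poly}}$.

**The algorithm.** Iterated sums, products and determinants of integers can be computed in space polylogarithmic in the length of the input [Ber, Bor]. On a read-only input of length $2^{\mathrm{poly}}$, this is polynomial space.

Consequently, we can decide in polynomial space whether a rational system $Bz=c$, $z\ge0$ is feasible, provided it has at most $2q+1$ rows and length $2^{\mathrm{poly}}$. A feasible system has a solution supported on at most $2q+1$ linearly independent columns. We enumerate these sets of columns and test each with Cramer's rule.

The first stage of the algorithm writes out all the numbers $\mu_\pi(\cdot)$. Then, for $k=q,\dots,0$, one stage appends the vertex lists for $|I|=k$.

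By (6), every vertex arises from a choice of $\pi$ and of one vertex for each exit. There are at most $FV^{|S||A|}=2^{\mathrm{poly}}$ such candidates. The stage removes duplicates. It then uses the feasibility test to remove every candidate that is a convex combination of the others.

A last stage applies the same test, with slack variables, to decide whether $P(s_{\rm init},\emptyset)$ meets the box.

There are $q+3$ stages. Each uses polynomial workspace and has output length $2^{\mathrm{poly}}$, with the same bounds for all stages. We compose them by recomputing each bit of an intermediate output whenever it is needed. The total space is polynomial. ∎

PSPACE-hardness for reachability and sup is proved in [RRS]. Hardness for inf is proved in Section 7.

## 6. Liminf and lower mean payoff are in NP

Let $E_1,\dots,E_q$ be the events of the query. They do not depend on finite prefixes. We use the following known facts, all stated in [RRS].

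1. Almost surely, the states and actions seen infinitely often form an end component. The maximal end components (MECs) are disjoint and computable in polynomial time.
2. For each MEC $C$, add an action from every state of $C$ to a new absorbing state. For every strategy of the original MDP, some strategy of the new MDP reaches these states with exactly the original probabilities of settling in the corresponding MECs [BBCFK].
3. In a strongly connected MDP, a conjunction of $\underline{\mathrm{MP}}$ threshold events can be given positive probability if and only if it can be given probability one. This is decidable in polynomial time [BBCFK].
4. Multiple reachability with absorbing targets is in P [EKVY].

For a MEC $C$ and $I\subseteq[q]$, call $(C,I)$ *good* if some strategy staying in $C$ satisfies all $E_i$ with $i\in I$ almost surely. The starting state within $C$ does not matter.

Goodness is decidable in polynomial time. For $\underline{\mathrm{MP}}$, this is fact 3. For liminf, $(C,I)$ is good exactly when $C$ contains an end component whose actions meet all the thresholds indexed by $I$.

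The algorithm guesses at most $|S|+q$ pairs and checks that they are good. For each guessed pair $(C,I)$, it adds an action from every state of $C$ to a new absorbing state $t_{C,I}$. Using fact 4, it checks whether one strategy reaches each set $\{t_{C,I}:i\in I\}$ with probability at least $\alpha_i$.

If the algorithm accepts, follow that strategy, but replace each move to $t_{C,I}$ by a strategy witnessing goodness. This satisfies the query.

Conversely, suppose $\sigma$ satisfies the query. Let $\nu(C,I)$ be the probability of settling in $C$ and satisfying exactly the events indexed by $I$.

If $\nu(C,I)>0$, then $(C,I)$ is good. For liminf, this follows from fact 1. For $\underline{\mathrm{MP}}$, there is a finite history after which, with positive probability, the run uses only actions of $C$ and satisfies these events. Modify the continuation so that it stays in $C$ whenever it would use another action, and apply fact 3.

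Now fix the totals $\sum_I\nu(C,I)$ for each $C$, and $\sum_{C}\sum_{I\ni i}\nu(C,I)$ for each $i$. These are at most $|S|+q$ linear equations in nonnegative variables indexed by good pairs. So they have a solution $\nu'$ with at most $|S|+q$ nonzero entries.

Guess the support of $\nu'$. By fact 2, some strategy commits to each $C$ with probability $\sum_I\nu'(C,I)$. On committing, let it choose $I$ in proportion to $\nu'(C,I)$. This strategy passes the reachability check. ∎

## 7. Lower bounds for inf, liminf and lower mean payoff

Take a CNF formula on $n$ variables, and use one dimension for each of the $2n$ literals. An action *marks* a literal by having weight $-1$ in its dimension. All other weights are zero. A run *violates* a literal if its payoff in that dimension is negative.

The query is $\Pr^\sigma[f_l\ge0]\ge\frac12$ for every literal $l$. The MDP starts with a fair coin that selects one of two branches.

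In both constructions below, every run violates at least one literal of each variable. The query bounds the expected number of violated literals by $n$. It therefore forces the following property:

> $(*)$ Almost surely, exactly one literal of each variable is violated.

**PSPACE-hardness for inf.** Let the formula be quantified.

In the first branch, the variables are assigned in quantifier order. The controller assigns the existential ones and fair coins assign the universal ones. Each literal made true is marked. Then a uniformly random clause is selected, and the controller must mark one of its literals.

In the second branch, the controller assigns all variables and marks the true literals. Both branches end in a zero-weight sink. The violated literals are exactly the marked ones.

If the query is satisfied, then by $(*)$ the literal marked in the clause is always already true. So the quantified formula is true.

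Conversely, suppose the formula is true. Use a winning strategy in the first branch. In the second branch, sample an assignment with the distribution produced in the first branch, and play its complement. Every literal is then marked with probability exactly $\frac12$. ∎

**NP-hardness for liminf and $\underline{\mathrm{MP}}$.** We reduce from satisfiability. Each branch is now a cycle of fixed length.

In each pass through the first cycle, the controller marks one literal of every variable and one literal of every clause. In each pass through the second cycle, it marks one literal of every variable.

In each of these groups of literals, some literal is marked in a set of passes of positive upper density. That literal is violated under both payoffs. If the query is satisfied, then by $(*)$ the violated literals in the first branch almost surely form a satisfying assignment.

Conversely, given a satisfying assignment, mark only its true literals in the first branch and only their negations in the second. Every literal is then violated with probability exactly $\frac12$. ∎

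This completes the proof of Theorem 2.

## 8. What remains open

We do not settle the target discounted-sum problem, the exact one-dimensional discounted problem with non-strict thresholds, or one-dimensional truncated sums with integer weights. Our undecidability proofs use probability thresholds below 1, so they say nothing about almost-sure queries.
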